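\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\renewcommand{\H}{{\mathcal{H}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\rC}{\mathrm{C}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\title[The universal commuting dilation constant]{A squaring argument for the universal commuting dilation constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C_d$ be the universal commuting dilation constant for $d$-tuples of contractions. Thompson proved that $C_2\leq \frac{2}{\sqrt{\phi}}\approx 1.5723$, where $\phi$ is the golden ratio, and Dhang and Mukherjee improved this to $\frac{\pi}{2}\approx 1.5708$. We derive both results from one computation with $4\times 4$ block matrices, which turns a commuting dilation of the squares of two unitaries into a better commuting dilation of the unitaries themselves. The argument gives the stronger bound $C_2\leq\frac{\sqrt{17}-1}{2}\approx 1.5616$ and, more generally, $C_d(C_d+1)\leq 2d$ for every $d$.
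\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A basic theorem of Halmos says that every contraction on a Hilbert space is a corner of a unitary operator \cite{Halmos}. Several contractions can be dilated to unitaries simultaneously, but the unitaries cannot in general be made to commute. Commutativity becomes possible once the dilating operators are allowed a larger norm. How much larger it must be is a question that arises for linear matrix inequalities and matrix convex sets \cite{DDSS,HKMS}, and in the joint measurability of quantum effects \cite{BN}.

The universal commuting dilation constant $C_d$ measures this loss for arbitrary $d$-tuples of contractions. Passer--Shalit--Solel \cite{PSS} and Passer \cite{Passer} established that $\sqrt d\leq C_d\leq\sqrt{2d}$. For pairs, Gerhold and Shalit obtained the numerical lower bound $1.5438\lesssim C_2$ from $q$-commuting unitaries \cite{GS}, and experiments with random unitaries suggested that $C_2<2$ \cite{GSS}. Thompson confirmed this by proving that $C_2\leq\frac{2}{\sqrt\phi}$, where $\phi$ is the golden ratio \cite[Theorem A]{Thompson}. That proof compresses a twisted bilateral shift along an optimized vector, and then averages over the two generators. Dhang and Mukherjee subsequently gave a shorter construction, which yields $C_2\leq\frac\pi2$ \cite[Theorem 3.2]{DM}. For unitary matrices $U_1,U_2$, they diagonalize $U_1^*U_2$ and integrate a half-angle function of it over the circle. They then pass from matrices to operators by compactness of completely positive maps.

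Our purpose is to give a purely algebraic proof, which also lowers the constant.

\begin{theoremx}\label{t:a}
Let $\alpha>\frac{\sqrt{17}-1}{2}$. For any contractions $T_1,T_2\in B(\H)$, there exist a Hilbert space $\K\supseteq\H$ and commuting normal contractions $N_1,N_2\in B(\K)$ with
\[
    T_i=P_\H(\alpha N_i)|_\H,\qquad i=1,2.
\]
In particular, this holds for $\alpha=\frac{2}{\sqrt\phi}$ and for $\alpha=\frac\pi2$, and $C_2\leq\frac{\sqrt{17}-1}{2}$.
\end{theoremx}

The idea is that a bound valid for \emph{all} pairs of unitaries improves itself. To dilate $(U_1,U_2)$, we first dilate $(U_1^2,U_2^2)$, and then take square roots of the commuting pair so obtained. Beyond the theorem of Halmos, this requires only the multiplication of block matrices. There is no spectral decomposition, integration, compactness argument or completely positive map, and the computation is the same in every dimension. Four applications, starting from the trivial dilation, already give the constants of \cite{Thompson} and \cite{DM}.

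The same computation applies to any number of operators.

\begin{theoremx}\label{t:b}
For every positive integer $d$, we have $C_d(C_d+1)\leq 2d$. In particular,
\[
    C_3\leq 2\qquad\text{and}\qquad C_d<\sqrt{2d-\sqrt{2d}+\tfrac12}.
\]
\end{theoremx}

The previous upper bounds were $C_3\leq 2.0243$ \cite[Remark 3.3]{DM}, and $C_d<\sqrt{2d}$ together with $C_d\leq\sqrt{2d-\log d+O(1)}$ \cite[Theorem B]{Thompson}. Theorem \ref{t:b} implies all of them. We do not revisit the lower bounds, so the present estimates are $1.5438\lesssim C_2\lesssim 1.5616$ and, with \cite[Corollary 4.7]{GPSS}, $1.858\lesssim C_3\leq 2$.

Section \ref{s:prelim} fixes terminology and recalls the reduction to unitaries. Theorem \ref{t:a} is proved in Subsection \ref{ss:pairs}, where we also indicate the sources of the ingredients. Theorem \ref{t:b} is proved in Subsection \ref{ss:d-tuples}.

\section{Preliminaries}\label{s:prelim}

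We take $C_d$ to be the infimum of those $\alpha>0$ with the following property: for all contractions $T_1,\ldots,T_d$ on a Hilbert space $\H$, there are commuting normal contractions $N_1,\ldots,N_d$ on some $\K\supseteq\H$ with $T_i=P_\H(\alpha N_i)|_\H$ for each $i$. In this case, we say that $\alpha$ is a \emph{dilation scale} for $d$-tuples.

It is convenient to work with unitaries and with the reciprocal of the scale. Call a number $c\geq0$ \emph{$d$-attainable} if, for all unitaries $U_1,\ldots,U_d$ on any Hilbert space $\H$, there are commuting unitaries $Z_1,\ldots,Z_d$ on a Hilbert space $\K$ and an isometry $V:\H\rightarrow\K$ such that
\[
    V^*Z_iV=cU_i,\qquad i=1,\ldots,d.
\]
The number $0$ is $d$-attainable: take $\K=\H\oplus\H$ and $Vh=(h,0)$, and let every $Z_i$ exchange the two summands.

The following reduction is standard; see \cite[Remark 1.2]{GPSS}.

\begin{lemma}\label{l:reduction}
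If $c>0$ is $d$-attainable, then every $\alpha\geq c^{-1}$ is a dilation scale for $d$-tuples.
\end{lemma}

\begin{proof}
Let $T_1,\ldots,T_d\in B(\H)$ be contractions. By \cite{Halmos}, the operators
\[
    U_i=\begin{bmatrix} T_i & (I-T_iT_i^*)^{1/2}\\ (I-T_i^*T_i)^{1/2} & -T_i^*\end{bmatrix}
\]
on $\H\oplus\H$ are unitary. Choose commuting unitaries $Z_i$ and an isometry $V$ with $V^*Z_iV=cU_i$, and identify $\H$ with $V(\H\oplus 0)$. Then $N_i=(\alpha c)^{-1}Z_i$ are commuting normal contractions, and $P_\H(\alpha N_i)|_\H=T_i$.
\end{proof}

\section{The universal commuting dilation constant}\label{s:uni-comm-dil}

\subsection{Pairs of operators}\label{ss:pairs}

All of the work is in the next proposition.

\begin{proposition}\label{p:step}
If $c$ is $2$-attainable, then so is $\frac12\sqrt{1+c}$.
\end{proposition}

\begin{proof}
Let $U_1,U_2\in B(\H)$ be unitaries. Applying the hypothesis to their squares, we obtain commuting unitaries $Z_1,Z_2\in B(\K)$ and an isometry $V:\H\rightarrow\K$ with $V^*Z_iV=cU_i^2$. Put $A_i=VU_i^*+Z_i^*VU_i$. Then
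\begin{equation}\label{eq:identities}
\begin{aligned}
    A_i^*V&=U_i+U_i^*(cU_i^2)=(1+c)U_i,\\
    V^*Z_iA_i&=(cU_i^2)U_i^*+U_i=(1+c)U_i,\\
    A_i^*A_i&=(A_i^*V)U_i^*+(V^*Z_iA_i)^*U_i=2(1+c)I.
\end{aligned}
\end{equation}
With $t=2\sqrt{1+c}$, define $W_1,W_2\in B(\K^4)$ and $R:\H\rightarrow\K^4$ by
\[
    W_1=\begin{bmatrix}0&Z_1&0&0\\ I&0&0&0\\ 0&0&0&Z_1\\ 0&0&I&0\end{bmatrix},\qquad
    W_2=\begin{bmatrix}0&0&Z_2&0\\ 0&0&0&Z_2\\ I&0&0&0\\ 0&I&0&0\end{bmatrix},\qquad
    R=\begin{bmatrix}tV\\ A_1\\ A_2\\ 0\end{bmatrix}.
\]
The operators $W_1$ and $W_2$ are unitary. They commute, since both products send $(x_0,x_1,x_2,x_3)$ to $(Z_1Z_2x_3,Z_2x_2,Z_1x_1,x_0)$. By \eqref{eq:identities},
\[
    R^*R=t^2I+A_1^*A_1+A_2^*A_2=2t^2I,\qquad
    R^*W_iR=tV^*Z_iA_i+tA_i^*V=2t(1+c)U_i.
\]
Thus $R/(\sqrt2\,t)$ is an isometry, and it compresses $W_i$ to $\frac{1+c}{t}U_i=\frac12\sqrt{1+c}\,U_i$.
\end{proof}

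It remains to iterate.

\begin{proof}[Proof of Theorem \ref{t:a}]
Let $c_0=0$ and $c_{n+1}=\frac12\sqrt{1+c_n}$. By Proposition \ref{p:step}, every $c_n$ is $2$-attainable. The sequence is increasing and bounded by $1$, so it converges to the positive root of $4c^2=1+c$. The reciprocal of this root is $\frac{\sqrt{17}-1}{2}$. Hence $\alpha\geq c_n^{-1}$ for some $n\geq 1$, and Lemma \ref{l:reduction} applies. Finally, $\frac{\sqrt{17}-1}{2}<1.57$, whereas both $\frac\pi2$ and $\frac2{\sqrt\phi}$ exceed $1.57$.
\end{proof}

For the constants $\frac2{\sqrt\phi}$ and $\frac\pi2$, no limit is needed. Indeed,
\[
    4c_4=\sqrt{4+\sqrt{4+\sqrt6}}>2.55,
\]
and so $c_4^{-1}<1.57$.

The resulting dilation is finite and explicit. By induction, the commuting unitaries obtained after $n$ steps are permutation matrices of size $2\cdot4^n$ that do not depend on $U_1$ and $U_2$. The isometry $V$ is a column of polynomials in $U_1^{\pm1}$ and $U_2^{\pm1}$. Consequently, $f\mapsto V^*f(Z_1,Z_2)V$ is a unital completely positive map from $\rC(\bT^2)$ into $\rC^*(U_1,U_2)$ that sends the coordinate functions to $c_nU_1$ and $c_nU_2$. Let $U_1,U_2$ be the canonical generators of $\rC^*(\bF_2)$. Since $c_0<\frac{\sqrt\phi}{2}<c_4$, a convex combination of the maps for $n=0$ and $n=4$ sends the coordinate functions to $\frac{\sqrt\phi}{2}U_1$ and $\frac{\sqrt\phi}{2}U_2$. This recovers the operator algebraic form of Thompson's theorem \cite[Theorem 3.3]{Thompson} as well.

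We close this subsection with the origins of the ingredients. The matrix $\left[\begin{smallmatrix}0&Z\\ I&0\end{smallmatrix}\right]$ is the classical square root of $Z\oplus Z$. Compressing shifts along weighted words in the given unitaries goes back at least to Gerhold and Shalit \cite[Lemma 3.1]{GS2}, and it underlies \cite{Thompson}. The first step of our iteration, from $0$ to $\frac12$, recovers the bound $C_2\leq2$. It amounts to squaring a polynomial of degree one, in the manner of the universal joint measurements studied in \cite{Designolle}. Thompson also uses a recursion, although it runs over the number of operators \cite[Theorem 3.6]{Thompson}. Ours was suggested by the self-similar trees in $\bZ^2$ associated with the Ulam--Warburton automaton. Each such tree is obtained from the previous one by doubling all coordinates and adjoining all neighbours, which changes the spectral radius from $\rho$ to $\sqrt{4+\rho}$. To our knowledge, the passage from $(U_1^2,U_2^2)$ to $(U_1,U_2)$ has not previously been applied to dilation constants.

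\subsection{Arbitrary $d$-tuples of operators}\label{ss:d-tuples}

The four copies of $\K$ in Proposition \ref{p:step} correspond to the subsets of $\{1,2\}$. For $d$ operators, we use the subsets of $\{1,\ldots,d\}$.

\begin{proposition}\label{p:step-d}
If $c$ is $d$-attainable, then so is $\sqrt{\frac{1+c}{2d}}$.
\end{proposition}

\begin{proof}
Given unitaries $U_1,\ldots,U_d\in B(\H)$, choose commuting unitaries $Z_i\in B(\K)$ and an isometry $V$ with $V^*Z_iV=cU_i^2$. The operators $A_i=VU_i^*+Z_i^*VU_i$ satisfy \eqref{eq:identities}, as before. Let $\mathcal E$ be a Hilbert space with an orthonormal basis $(e_F)$ indexed by the subsets $F\subseteq\{1,\ldots,d\}$. Define unitaries on $\K\otimes\mathcal E$ by
\[
    W_i(x\otimes e_F)=\begin{cases} x\otimes e_{F\cup\{i\}}, & i\notin F,\\ Z_ix\otimes e_{F\setminus\{i\}}, & i\in F.\end{cases}
\]
For $i\neq j$, both $W_iW_j$ and $W_jW_i$ send $x\otimes e_F$ to $\big(\prod_{k\in F\cap\{i,j\}}Z_k\big)x\otimes e_{F\triangle\{i,j\}}$, so these unitaries commute. With $t=\sqrt{2d(1+c)}$, set
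\[
    Rh=tVh\otimes e_\varnothing+\sum_{j=1}^dA_jh\otimes e_{\{j\}},\qquad h\in\H.
\]
Then
\[
    W_iRh=Z_iA_ih\otimes e_\varnothing+tVh\otimes e_{\{i\}}+\sum_{j\neq i}A_jh\otimes e_{\{i,j\}},
\]
and the last sum is orthogonal to the range of $R$. Hence \eqref{eq:identities} gives $R^*R=2t^2I$ and $R^*W_iR=2t(1+c)U_i$. The isometry $R/(\sqrt2\,t)$ therefore compresses $W_i$ to $\frac{1+c}{t}U_i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:b}]
Starting from $0$, Proposition \ref{p:step-d} produces an increasing sequence of $d$-attainable numbers in $[0,1]$. Its limit is the positive root of $2dc^2=1+c$. The reciprocal $\beta$ of this root satisfies $\beta(\beta+1)=2d$, and $C_d\leq\beta$ by Lemma \ref{l:reduction}. For $d=3$, we have $\beta=2$. In general, $\beta=\sqrt{2d+\frac14}-\frac12>\sqrt{2d}-\frac12$, and so $C_d^2\leq2d-\beta<2d-\sqrt{2d}+\frac12$.
\end{proof}

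\end{document}
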